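# Schottky Sums, Rényi Entropies, and the Divergence of the 3D Gravity Loop Expansion at Higher Genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine every order of the $1/c$ expansion of the Virasoro vacuum block at genus $g\ge2$. This is the loop expansion of pure AdS$_3$ gravity around a handlebody. The $\ell$-loop term is a finite sum of graphs whose propagator is a Poincaré series over the Schottky group. It is holomorphic on all of Teichmüller space and locally bounded by $A^\ell\ell!$. At two loops the graphs reduce to a sum over conjugacy classes of non-commuting pairs of group elements. We then prove that the power of the factorial is sharp outside a pluripolar set of moduli, so the expansion has zero radius of convergence there. The same holds for the vacuum contribution to two-interval Rényi entropies, for every replica number $n\ge3$ and almost every cross-ratio.

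## 1 Introduction

On a solid torus, the perturbation theory of pure AdS$_3$ gravity stops at one loop [1]. Higher-genus handlebodies are the simplest backgrounds on which it continues. Their perturbative partition function is the modulus squared of the Virasoro vacuum block $Z_{\rm vac}$ of the boundary surface, with $c=3R_{\rm AdS}/2G_N$ [2,3]. After removing the classical factor, we write

$$\log Z_{\rm vac}=\sum_{\ell\ge1}c^{1-\ell}S_\ell . \tag{1.1}$$

The one-loop term is known at every genus [2,4]:

$$S_1=-\sum_{\gamma\in\mathcal P}\sum_{m\ge2}\log(1-q_\gamma^m). \tag{1.2}$$

Here $\mathcal P$ is the set of primitive conjugacy classes of the Schottky group, with $\gamma$ and $\gamma^{-1}$ identified, and $q_\gamma$ is the multiplier. The sum converges for every Schottky group [5].

Headrick, Maloney, Perlmutter and Zadeh [6] computed the first terms of the genus-two sewing expansion. They showed that (1.1) does not truncate when the handles are thin, contrary to a pattern seen in Rényi entropies [7]. They left three questions open. Is there a two-loop analog of (1.2)? What happens away from thin handles? Does the series (1.1) converge?

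Since then, Chen and Wu have derived (1.2) from sewing [8]. Cho, Collier and Yin have given recursion relations that generate higher-genus blocks order by order in the moduli [9]. Semiclassical exponentiation at higher genus is treated in [10]. The closest work on large orders is that of Benjamin, Collier, Maloney and Meruliya [11]; see also [12,13]. It concerns four-point blocks on the sphere. It establishes divergence for degenerate external operators, and supports it in general through an approximate recursion and numerics. We know of no earlier formula for $S_{\ell\ge2}$ at finite moduli, and of no proof of divergence at higher genus.

### 1.1 Summary of results

Let $g\ge2$ and let $\mathcal T_g$ be Teichmüller space. We prove three statements.

**I. All loops.** *For each $\ell\ge2$, the sewing series for $S_\ell$ converges for thin handles and continues to a holomorphic function on all of $\mathcal T_g$. This function is the finite sum of graphs (4.2). On each compact subset of $\mathcal T_g$ there is a constant $A$ such that*

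$$|S_\ell|\le A^\ell\,\ell!\qquad\text{for all }\ell\ge2. \tag{1.3}$$

**II. Two loops.** *For every Schottky group, $S_2$ is the absolutely convergent sum (4.6) over conjugacy classes of non-commuting pairs of group elements.*

**III. Divergence.** *Outside a pluripolar subset of $\mathcal T_g$,*

$$\limsup_{\ell\to\infty}\frac{\log|S_\ell|}{\log\ell!}=1 . \tag{1.4}$$

*For each $n\ge3$, the same holds on the two-interval replica surface $\mathscr R_{2,n}$ for all complex cross-ratios $y$ outside a polar set.*

A pluripolar set is one on which some plurisubharmonic function, not identically $-\infty$, equals $-\infty$. Such a set has measure zero. In one variable it is called polar and has Hausdorff dimension zero. Hence (1.4) holds for almost every physical cross-ratio $y\in(0,1)$. Wherever it holds, the loop expansion diverges for every finite $c$.

The divergence comes from poles at minimal-model central charges. The relevance of these poles, which goes back to Zamolodchikov [14], was pointed out in [6] and used in [11]. We compute an infinite family of their residues exactly. The bound (1.3) and the maximum principle then carry this information from thin handles to the whole moduli space.

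Section 2 reviews sewing and null vectors. Section 3 constructs a basis in which the Gram matrix can be inverted. Section 4 proves I and II, section 5 proves III, and section 6 lists open problems. The appendices contain the operator estimates and the residue calculation.

## 2 Review

### 2.1 Schottky uniformization and sewing

A point of $\mathcal T_g$ fixes the A-cycles up to isotopy. Cutting along them and uniformizing gives $2g$ Jordan domains $D_a$, $a=\pm1,\dots,\pm g$, with analytic boundaries and disjoint closures. We call them discs, but they need not be round, so non-classical Schottky groups are included. Let $D^*$ denote the exterior of $D$.

The Schottky group $\Gamma$ is freely generated by Möbius maps $\gamma_a=\gamma_{-a}^{-1}$, where $\gamma_a$ takes $D_{-a}^*$ onto $D_a$. Once normalized, these depend holomorphically on the point of $\mathcal T_g$. With $\infty$ outside all the discs,

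$$\sum_{\gamma\in\Gamma}|\gamma'(w)|^2<\infty \tag{2.1}$$

for $w$ near the curves $\partial D_a$. The bound is locally uniform in $w$ and in the moduli, because the terms are controlled by the areas of disjoint images of a small neighborhood of $w$.

Let $V$ be the vacuum module and $G$ its Gram matrix. Choose Möbius coordinates $\zeta_a$ centered at $2g$ distinct points, and sew by $\zeta_a\zeta_{-a}=t_a$. Then [15,6]

$$Z_{\rm vac}=\sum_{h_1,\dots,h_g}\ \prod_{a=1}^g t_a^{h_a}\sum_{u_{\pm a}\in V_{h_a}}\ \prod_{a=1}^g G^{-1}_{u_au_{-a}}\Big\langle\prod_a u_a\Big\rangle . \tag{2.2}$$

The inner sums run over bases, and $u_a$ is inserted using the coordinate $\zeta_a$. Each coefficient is rational in $c$. Expanding it at $c=\infty$ defines the $S_\ell$ as formal series in the $t_a$. In [6] the centers are the fixed points of the generators, $t_a$ is the multiplier $p_a$, and $S_\ell$ is denoted $-F_{{\rm vac};\ell}$.

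### 2.2 Null vectors

We use the following result of Gorelik and Kac [16, §4]. The form $G$ is degenerate exactly at

$$c_{p,p'}=13-6\Big(\frac p{p'}+\frac{p'}p\Big),\qquad 2\le p<p'\ \text{ coprime}. \tag{2.3}$$

At such a point its radical is irreducible and is generated by a null vector of level $(p-1)(p'-1)$. Moreover, $\partial_cG$ is nondegenerate on the radical.

It follows that $G^{-1}$ has a simple pole at $c_{p,p'}$, with residue built from vectors of the radical. The radical is an ideal, so every sphere correlator containing one of its vectors vanishes at $c_{p,p'}$.

## 3 Coherent states and the Gram matrix

### 3.1 Free bosons and sphere amplitudes

Let $\phi=\sum_{m\ge2}\phi_m\zeta^{-m-2}d\zeta^2$ be a formal quadratic differential, and let $f=\zeta+O(1/\zeta)$ have Schwarzian derivative $\phi$. The coordinate change $f$ is implemented by $R=\exp\sum_{m\ge2}v_mL_{-m}$. Here $\phi_m$ equals $(m^3-m)v_m$ plus a $c$-independent polynomial in the lower $v$'s.

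Put $|\phi\rangle=R|0\rangle$. By the Poincaré–Birkhoff–Witt theorem, the Taylor coefficients of $|\phi\rangle$ in the $\phi_m$ form a basis of $V$. The transformation law of $T$ gives

$$\langle0|T(\zeta)|\phi\rangle=\frac c{12}\,\phi(\zeta). \tag{3.1}$$

The first derivative of $|\phi\rangle$ in the direction $6(\zeta-u)^{-4}$ is $T(u)|0\rangle$.

Correlators of these states are polynomial in $c$ at each order in $\phi$. We may therefore compute them with $c$ free bosons, as in [6]. The operator $R$ acts on the currents by $J(z)\mapsto f'(z)J(f(z))$. Thus $|\phi\rangle$ is the Gaussian state whose current two-point function exceeds the vacuum one by the Grunsky kernel

$$B_\phi(z,w)=\frac{f'(z)f'(w)}{(f(z)-f(w))^2}-\frac1{(z-w)^2}. \tag{3.2}$$

This kernel is Möbius covariant. We can therefore regard the label of each state as a quadratic differential on the sphere, without reference to the local coordinate.

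One-boson states in disjoint discs correspond to one-forms $\eta,\eta'$ holomorphic outside those discs. Their overlap is $\frac1{2\pi i}\oint\eta\,\partial^{-1}\eta'$, integrated around the first disc. Use this pairing to multiply kernels and take traces. Wick's theorem then gives

$$\Big\langle\prod_a|\phi_a\rangle\Big\rangle=e^{cW},\qquad W=\sum_{r\ge2}\frac1{2r}\sum_{a_1\ne a_2\ne\cdots\ne a_r\ne a_1}\operatorname{tr}\big(B_{\phi_{a_1}}\cdots B_{\phi_{a_r}}\big). \tag{3.3}$$

The Gram matrix is the case of two complementary discs:

$$G\big(|\phi\rangle,|\tilde\phi\rangle\big)=e^{cK},\qquad K=\sum_{r\ge1}\frac1{2r}\operatorname{tr}\big(B_\phi B_{\tilde\phi}\big)^r . \tag{3.4}$$

Up to normalization, $K$ is the Kähler potential of universal Teichmüller space in Bers coordinates [17].

Let $W_m$ be the $m$th derivative of $W$ at the origin. Let $K_{m,n}$ be the derivative of $K$ of order $m$ in $\phi$ and order $n$ in $\tilde\phi$. By (3.1), the only nonzero $K_{m,n}$ with $\min(m,n)=1$ is

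$$K_{1,1}(\phi,\tilde\phi)=\frac1{12}\oint\frac{dz}{2\pi i}\,\phi\,\partial^{-3}\tilde\phi ,\qquad\text{with inverse kernel}\quad\Omega(z,w)=\frac{72}{(z-w)^4}. \tag{3.5}$$

### 3.2 Inverting the Gram matrix

The form $e^{cK_{1,1}}$ is the inner product of a free Fock space with propagator $\Omega/c$. Relative to it, $G$ is the normal-ordered operator ${:}e^{c(K-K_{1,1})}{:}$. Draw $cK_{m,n}$, for $m,n\ge2$, as a vertex that absorbs $m$ lines and emits $n$. Then $G$ is the sum over collections of vertices with no lines running between them.

We claim that *$G^{-1}$ is the sum over all graphs without directed cycles, with the usual symmetry factors and a minus sign for each vertex.* This inversion is known in deformation quantization [18,19], and the proof is short.

Multiply the proposed inverse on the left by $G$ and apply Wick's theorem. The result is a sum over acyclic graphs with a marked set of sinks, that is, of vertices from which no internal line leaves. The marked vertices are those supplied by $G$, and they carry no minus sign. A nonempty acyclic graph has a sink, so the sum over markings cancels unless the graph is empty.

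Each vertex costs at least one power of $1/c$, since it emits at least two lines. At each level the identity therefore holds as a formal series in $1/c$.

## 4 Genus-$g$ partition functions

### 4.1 Feynman rules

Let $\mathcal H_a$ be the space of quadratic differentials holomorphic on $D_a^*$; we give it a norm in section 4.2. The Gram form of handle $a$, including the sewing parameter, is $e^{cK^a}$ with

$$K^a(\phi_a,\phi_{-a})=K(\phi_a,\gamma_{a*}\phi_{-a}).$$

Equation (2.2) contracts the inverses of these forms with $e^{cW}$.

For $\gamma\in\Gamma$ define

$$\Omega_\gamma(z,w)=\frac{72\,\gamma'(w)^2}{(z-\gamma w)^4}. \tag{4.1}$$

The propagator of handle $a$ is $\Omega_{\gamma_a}\in\mathcal H_a\otimes\mathcal H_{-a}$. The bivalent vertex $W_2$ pairs distinct discs by (3.5). It therefore joins $\Omega_{\gamma_a}$ and $\Omega_{\gamma_b}$ into $\Omega_{\gamma_a\gamma_b}$ when $b\ne-a$, and gives zero when $b=-a$. Summing chains of bivalent vertices produces a sum over reduced words. Closed chains give $S_1$, as in [8].

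The remaining graphs obey the following rules.

- A *sphere vertex* of valence $m\ge3$ is $W_m$.
- A *handle vertex* is $-K^a_{m,n}$, with $1\le a\le g$ and $m,n\ge2$. It has $m$ legs in $\mathcal H_a$ and $n$ legs in $\mathcal H_{-a}$.
- An edge between legs in $\mathcal H_a$ and $\mathcal H_{-b}$ is a sum of $\Omega_\gamma$ over reduced words beginning with $\gamma_a$ and ending with $\gamma_b$. A *short* edge carries the word of length one, which requires $a=b$. A *long* edge carries all the longer words.
- A short edge joining two legs of handle vertices is directed from the $-a$ leg to the $a$ leg, where $a>0$. These directed edges must not form a directed cycle.

A graph with $N$ vertices and $E$ edges is proportional to $c^{N-E}$. The last rule applies to each connected component separately, so the logarithm selects connected graphs. Hence

$$S_\ell=\sum_{\substack{\mathcal G\ \text{connected}\\E-N=\ell-1}}\frac{\mathcal A(\mathcal G)}{|\operatorname{Aut}\mathcal G|},\qquad\ell\ge2, \tag{4.2}$$

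where $\mathcal A(\mathcal G)$ is the contraction of vertices and edges. Every vertex has valence at least three. Thus $E\le3\ell-3$ and the sum is finite.

### 4.2 Convergence and the upper bound

So far (4.2) is an identity of formal series in the $t_a$. We now show that its right side is defined at every point of $\mathcal T_g$.

Let $A_h(U)$ be the Hilbert space of holomorphic $h$-differentials on $U$ that are square integrable in the hyperbolic metric. Take $\mathcal H_a=A_2(D_a^*)$. Appendix A proves three facts, with a constant $C$ that depends only on the discs.

1. The pairing $K_{1,1}$ on $A_2(D^*)\times A_2(D)$ is bounded and has a bounded inverse.
2. The form $K_{m,n}$ has norm at most $C^{m+n}m!\,n!$ on the Hilbert tensor products $A_2(D^*)^{\otimes m}\times A_2(D)^{\otimes n}$.
3. The multilinear form $W_m$ has norm at most $C^mm!$. This remains true if all the discs are slightly enlarged.

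Call a tensor *nuclear* if it is a sum or integral of products $e\otimes e'$ with $\sum\|e\|\|e'\|<\infty$. By Cauchy's formula, a kernel that is holomorphic beyond the boundaries of both its domains is nuclear. Its nuclear norm is controlled by its supremum on slightly larger domains.

Every undirected edge is nuclear. For a word of length at least two, $z-\gamma w$ stays away from zero on such larger domains, uniformly in the word. The maximum principle and (2.1) then show that the nuclear norms are summable over $\Gamma$. For a short edge ending on a sphere vertex, we use the enlarged disc of fact 3, which separates $z$ from $\gamma_aw$.

Cut all undirected edges using these decompositions. Each sphere vertex is then evaluated on vectors. What remains is a collection of acyclic clusters of handle vertices, evaluated on product vectors.

By facts 1 and 2, a handle vertex is a bounded operator $\mathcal H_a^{\otimes m}\to\mathcal H_a^{\otimes n}$. An acyclic cluster is a composition of such operators, tensored with identities. Its norm is at most the product of their norms. Therefore

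$$|\mathcal A(\mathcal G)|\le C^E\prod_v(\deg v)!\,. \tag{4.3}$$

There are at most $C^E$ ways to choose the vertex types, edge types and disc labels on a given graph. Labeling vertices and half-edges gives, at fixed $N$ and $E$,

$$\sum_{\mathcal G}\frac{\prod_v(\deg v)!}{|\operatorname{Aut}\mathcal G|}\le\frac{4^E(2E-1)!!}{N!}\le16^E(E-N)!\,.$$

Since $E-N=\ell-1$ and $E\le3\ell-3$, we obtain (1.3) at the given point.

To vary the moduli, hold the discs $D_a$ with $a>0$ fixed and identify $\mathcal H_{-a}$ with $A_2(D_a)$ through $\gamma_a$. Hold the enlarged discs fixed as well. The vertices and directed edges are then constant. The nuclear edges depend holomorphically on the generators, with locally uniform bounds. So $S_\ell$ is holomorphic and (1.3) is locally uniform.

The result does not depend on where the curves are drawn. After cutting, all vectors entering a cluster can be taken holomorphic beyond its curve. The handle operators commute with restriction to a smaller domain, because they are given by contour integrals. A small displacement of a curve therefore changes nothing, and an isotopy is a succession of small displacements. Thus (4.2) defines a function on $\mathcal T_g$.

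Finally, we compare with the formal series. Choose $\rho$ so that the discs $|\zeta_a|\le\rho$ are disjoint. For $0<|t_a|<\rho^2$ take $D_{\pm a}=\{|\zeta_{\pm a}|<|t_a|^{1/2}\}$. Then (4.2) is single-valued on this punctured polydisc.

Expand every leg in modes. Handle vertices and short edges conserve the level. A level-$m$ leg of any vertex of $W$ is suppressed by $(|t_a|^{1/2}/\rho)^m$. For small $t_a$ the mode sums converge absolutely and reproduce the formal series. That series is therefore the Laurent series of (4.2), and it converges on the whole polydisc. This proves statement I.

### 4.3 Two loops

At $\ell=2$ there are three topologies: the figure eight, the dumbbell and the theta graph. Their symmetry factors are $1/8$, $1/8$ and $1/12$.

We describe a vertex by its value on the differentials $6(z-z_i)^{-4}$, that is, on insertions of $T(z_i)$. The connected four-point function of $T$ is $cM$, and the exchange of $T$ and its derivatives in the channel $ij|kl$ contributes $cM^T_{ij|kl}$ to it. Explicitly,

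$$M=\frac1{z_{12}^2z_{23}^2z_{34}^2z_{41}^2}+\frac1{z_{12}^2z_{24}^2z_{43}^2z_{31}^2}+\frac1{z_{13}^2z_{32}^2z_{24}^2z_{41}^2},$$

$$M^T_{ij|kl}=\frac{2\xi^2\,{}_2F_1(2,2;4;\xi)}{z_{ij}^4z_{kl}^4},\qquad\xi=\frac{z_{ij}z_{kl}}{z_{ik}z_{jl}}. \tag{4.4}$$

The branch is the one continued from $\xi=0$, with $z_i,z_j$ on one side of a curve and $z_k,z_l$ on the other.

The second derivative of $|\phi\rangle$ differs from $T(z_1)T(z_2)|0\rangle$ only by the vacuum and by states $L_{-m}|0\rangle$. By (3.1) it is orthogonal to these states. This determines the vertices we need.

- $W_3$ equals $(z_{12}z_{23}z_{31})^{-2}$ if the legs lie in three different discs, and vanishes otherwise.
- $W_4$ equals $M$ if the legs lie in four different discs. It vanishes if three legs share a disc.
- In the remaining cases, where legs $i,j$ share a disc and $k,l$ lie outside it, $W_4=M-M^T_{ij|kl}$. The same expression gives $K_{2,2}$.

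Contracting two legs with $\Omega_\gamma$ is a double contour integral. In a coordinate where $\gamma(z)=q_\gamma z$, expanding (4.1) in modes gives

$$\mathcal C_\gamma F=12\oint\frac{u\,du}{2\pi i}\oint\frac{u'du'}{2\pi i}\,P\Big(\frac{q_\gamma u'}u\Big)F(u,u'),$$

$$P(x)=\sum_{m\ge2}\frac{x^m}{m^3-m}=\frac{3x}4-\frac12-\frac{(1-x)^2}{2x}\log(1-x). \tag{4.5}$$

Both contours run counterclockwise around $0$. The $u$ contour bounds a disc containing the attracting fixed point, and the $u'$ contour bounds one containing the repelling fixed point. We write $\mathcal C^{ij}_\gamma$ when $(u,u')=(z_i,z_j)$.

Now consider the Cayley tree of $\Gamma$. Each oriented edge corresponds to a disc containing the limit points beyond that edge. Each $\alpha\ne1$ translates an axis in the tree by its cyclically reduced length $|\alpha|$.

For a non-commuting pair $(\alpha,\beta)$, let $L$ be the number of edges their axes share. If $L>0$, replace $\beta$ by $\beta^{-1}$ if necessary, so that both elements traverse the shared segment in the same direction. We will show that

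$$\boxed{\;S_2=\frac18\sum_{[\alpha,\beta]}\mathcal C^{12}_\alpha\,\mathcal C^{34}_\beta\Big(M-\kappa\,M^T_{13|24}\Big),\qquad\kappa=\begin{cases}0,&L=0,\\[2pt]\frac23,&0<L<\min(|\alpha|,|\beta|),\\[2pt]1,&L\ge\min(|\alpha|,|\beta|).\end{cases}\;} \tag{4.6}$$

The sum runs over ordered non-commuting pairs modulo simultaneous conjugation.

For $\kappa\ne1$, the four contours closely surround the discs through which the axes leave their intersection, or the shortest path joining them. For $\kappa=1$, choose any shared edge. The contours of $z_1,z_3$ lie just on the attracting side of its curve, and those of $z_2,z_4$ just on the other side.

To derive (4.6), expand all edges in words. The resulting sums converge absolutely by section 4.2, so we may regroup them.

Start with the figure eight. A term consists of two elements $\alpha,\beta\ne1$ and a position in the tree, modulo the action of $\Gamma$. The position is a tree vertex for a sphere vertex, and a tree edge for a handle vertex. The rule against directed cycles removes exactly the terms with $\alpha=1$ or $\beta=1$. The four legs point from this position toward the four ends of the two axes.

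If $\alpha$ and $\beta$ commute, only positions on their common axis contribute. Vertices and edges give equal and opposite terms, and each period of the axis contains equally many of both. These pairs cancel, which recovers one-loop exactness on the torus at this order.

If they do not commute, the four ends are distinct. The term vanishes unless the position lies on the central segment of the subtree they span, since elsewhere three legs share a disc. If this segment is a single vertex, it contributes $M$. Otherwise every vertex on it contributes $M-M^T$ and every edge contributes $-(M-M^T)$. These terms differ only by contour deformations. There is one more vertex than there are edges, so a single copy of $M-M^T$ remains. Its channel is $12|34$ for disjoint axes and $13|24$ for overlapping axes.

Next consider the dumbbell. Its cubic vertices need three distinct directions, so it occurs exactly once for each pair with disjoint axes. It supplies $M^T_{12|34}$, with the same factor $1/8$. This gives the case $\kappa=0$.

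Finally, a labeled theta graph is a triple of reduced words $e_1,e_2,e_3$ with distinct first letters and distinct last letters. Setting $\alpha=e_3e_1^{-1}$ and $\beta=e_3e_2^{-1}$ identifies these triples with the classes of equally oriented pairs satisfying $0<L<\min(|\alpha|,|\beta|)$. The edge $e_3$ joins the two cubic vertices into $M^T_{13|24}$. Equally oriented pairs are half of all overlapping pairs, so the weight is $\frac1{24}=\frac18\cdot\frac13$. This changes $\kappa=1$ into $\kappa=\frac23$, and proves statement II.

### 4.4 Comparison with the sewing coefficients

A useful test at genus two is the coefficient of $p_1^4p_2^2$, where all three values of $\kappa$ occur. Let $x$ be the cross-ratio of the fixed points, as in [6], and put $X=x+1/x$. Up to exchange and inversion, the contributions are as follows.

| Pairs | Contribution |
|---|---|
| $(\gamma_1,\gamma_2)$ | $\frac15(X-2)^2(36X^2+100X+88)+16(X-2)$ |
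| $(\gamma_1^2,\gamma_2)$ | $8(X-2)(X-1)$ |
| $(\gamma_1,\gamma_1\gamma_2^{\pm1})$ | $\frac{44}5(X-2)^2(X^2-2)$ |
| $(\gamma_1,\gamma_2\gamma_1\gamma_2^{-1})$ | $8(X-2)^2$ |
| The three pairs from the theta graph of $\langle\gamma_1^2,\gamma_1\gamma_2\rangle$ | $8(X-2)^2$ |

Their sum is $4(X-2)(4X^3-3X^2-4X-6)$. This equals the $1/c$ term of $C_{4,2}(x)-C_{2,2}(x)$ in [6], which is the corresponding coefficient of $\log Z_{\rm vac}$.

## 5 Large orders in 3D gravity and Rényi entropies

We first prove a lower bound on short-interval replica surfaces, and then extend it to general moduli.

### 5.1 Two intervals on the plane

Fix $n\ge3$, and let $g=n-1$ and $\omega=e^{2\pi i/n}$. Take two spheres with marked points $\omega^j$ and local coordinates $\zeta_j=z/\omega^j-1$. Join corresponding points by $n$ tubes with parameters $t_j$.

When all $t_j=t$, the surface has a $\mathbb Z_n$ symmetry. The quotient is a sphere with four branch points, and the surface is $\mathscr R_{2,n}$ with cross-ratio $y=\pm n^2t+O(t^2)$. The tubes carry the A-cycles. Continuing this marking gives a holomorphic map $\mathcal Y\to\mathcal T_g$, where $\mathcal Y$ is the universal cover of $\mathbb C\setminus\{0,1\}$.

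Sewing only the $n$th tube gives a sphere with $2g$ Möbius coordinates, to which (2.2) applies. Each coefficient is a sphere correlator, and its Taylor series in $t_n$ is obtained by inserting $t_n^{L_0}G^{-1}$.

By section 4.2 and (1.2), each coefficient of the $1/c$ expansion is holomorphic on a punctured polydisc in all $n$ variables, of radius independent of the order. Its Laurent series there must therefore be the $n$-tube sewing series. On the diagonal this reads

$$Z_{\rm vac}=\sum_Nf_N(c)\,t^N,\qquad f_N=\sum_{h_1+\dots+h_n=N}\ \sum_{u_j,u_j'\in V_{h_j}}\ \prod_jG^{-1}_{u_ju_j'}\,\langle u_1\cdots u_n\rangle\langle u_1'\cdots u_n'\rangle . \tag{5.1}$$

### 5.2 Poles in the central charge

Put $\epsilon=c-c_{p,p'}$. Consider a term of (5.1) that uses the singular part of $G^{-1}$ on $j\ge1$ tubes. Both correlators contain a vector of the radical, so the term is $O(\epsilon^{2-j})$. A pole therefore requires at least three tubes of level at least $(p-1)(p'-1)$, and its order is at most $n-2$.

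The poles of $f_{6k}$ thus satisfy $(p-1)(p'-1)\le2k$. There are $O(k\log k)$ such values. The most negative is

$$c_k:=c_{2,2k+1}=10-6k-\frac{12}{2k+1}.$$

For large $k$, all the others lie in $[c_k+1,1]$.

At $c_k$, the only singular terms have the level-$2k$ null vector $\chi$ on three tubes and the vacuum on the rest. The pole is simple. Its residue is

$$R_k=\rho_k\sum_{i<j<l}\big(r_{ij}r_{jl}r_{il}\big)^{-4k},\qquad r_{ij}=|\omega^i-\omega^j|, \tag{5.2}$$

where $\rho_k$ is the residue of $C_{\chi\chi\chi}^2/G(\chi,\chi)^3$. The positive sum in (5.2) comes from squaring the position dependence of the three-point function.

Appendix B shows that

$$\rho_k=3(-1)^{k+1}\Big(1-\frac4{(2k+1)^2}\Big)\frac{(\frac12)_k^2\,(2k+1)_{2k}^2}{(2k)!\,(2k-1)!\,(k+\frac12)_{2k}}, \tag{5.3}$$

where $(x)_m$ is the rising factorial. In particular, $\rho_1=8$ and $\rho_2=-7056/55$. For $n=3$, the first reproduces the two-loop term $8y^6/3^{18}$ of [6,7]. The second reproduces the pole at $c=-22/5$ in the order-$y^{12}$ result of [6].

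Stirling's formula gives $|\rho_k|^{1/k}\to256/27$. Since $r_{ij}\le2$, there is a constant $C$ such that

$$|R_k|\ge e^{-Ck}. \tag{5.4}$$

### 5.3 From poles to growth

Fix a small $r>0$. We claim that *no bound $|S_\ell|\le A^\ell(\ell!)^s$ with $s<1$ can hold for all $\ell$ uniformly on the circle $|t|=r$.*

Suppose one does, with $0<s<1$. Exponentiation preserves this type of bound, since $m$ has fewer than $2^m$ compositions $m=\sum m_i$, and $\prod m_i!\le m!$ for each. Write $f_{6k}=\sum_ma_mc^{-m}$ near $c=\infty$. After increasing $A$, Cauchy's estimate in $t$ gives

$$|a_m|\le r^{-6k}A^{m+1}m^{sm}. \tag{5.5}$$

Let $Q(c)=\sum_{j=0}^dQ_jc^j$ be the product of $(c-c_{p,p'})^{n-2}$ over the possible poles of $f_{6k}$ other than $c_k$. For large $k$,

$$d=O(k\log k),\qquad|Q(c_k)|\ge1,\qquad\sum_j|Q_j|\le(1+6k)^d=e^{O(k\log^2k)}.$$

For any integer $\mu\ge0$, the function $c^\mu Qf_{6k}$ has a single finite pole. The residue theorem gives

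$$R_k\,c_k^\mu\,Q(c_k)=\sum_{j=0}^dQ_j\,a_{\mu+j+1}. \tag{5.6}$$

Choose $\delta>0$ with $s(1+\delta)<1$, and set $\mu=\lceil k^{1+\delta}\rceil$. Then $k\log^2k=o(\mu)$. By (5.5), the right side of (5.6) is at most $\exp\big[s(1+\delta)\mu\log k+O(\mu)\big]$ in modulus. Since $|c_k|\ge k$ for large $k$,

$$|R_k|\le\exp\Big[-\big(1-s(1+\delta)\big)\mu\log k+O(\mu)\Big].$$

This decays faster than any exponential in $k$, contradicting (5.4). The claim follows.

### 5.4 From short intervals to general moduli

The last step uses pluripotential theory. Similar arguments have been used to prove generic divergence of normal forms [20].

We need two standard facts. Let $u_\ell$ be plurisubharmonic and locally uniformly bounded above on a domain, and let $u=\limsup u_\ell$.

- The upper semicontinuous regularization $u^*$ is plurisubharmonic, and $u=u^*$ outside a pluripolar set [21].
- If $u^*<s$ on a compact set, then $u_\ell\le s$ on that set for all large $\ell$. This is Hartogs' lemma.

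Take the domain to be $\mathcal T_g$ or $\mathcal Y$, both of which are connected, and set

$$u_\ell=\max\Big(0,\ \frac{\log|S_\ell|}{\log\ell!}\Big).$$

By statement I, these functions are plurisubharmonic and locally uniformly bounded, and $u^*\le1$.

Suppose $u^*$ is not identically $1$. The maximum principle then gives $u^*<1$ everywhere. The circle $|t|=r$ lifts to a compact arc in the domain. On this arc $u^*<s$ for some $s<1$, by upper semicontinuity. Hartogs' lemma gives $|S_\ell|\le(\ell!)^s$ there for all large $\ell$, which contradicts section 5.3.

Hence $u^*\equiv1$, and $u=1$ outside a pluripolar set. This proves statement III at every genus $g=n-1\ge2$, and on every replica family with $n\ge3$.

The set where the expansion truncates is smaller still. Infinitely many $S_\ell$ are not identically zero on $\mathcal Y$, and each of these has isolated zeros. *The expansion on $\mathscr R_{2,n}$ can therefore truncate for at most countably many cross-ratios.*

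## 6 Discussion

We end with what the argument leaves open.

- We have not shown that the exceptional set in (1.4) is empty. The conjecture of [6] that truncation occurs only at degenerations is thus proved only up to a countable union of hypersurfaces in $\mathcal T_g$.

- The upper bound (1.3) shows that the Borel transform has a positive radius of convergence. The lower bound fixes the power of $\ell!$, but does not show that this radius is finite. The null vectors in (5.2) have weight $2k\approx-c/3$, which is that of the first conical excess in [11]. We conjecture that the leading Borel singularities come from handlebodies containing a theta graph of cone angle $6\pi$.

- Our results concern the coefficients of the $1/c$ expansion. We have made no claim about their resummation at finite $c$.

- The individual terms of (4.6) refer to a choice of generators through the Cayley tree. A bulk derivation might give a version that depends only on the geodesics of the handlebody, as (1.2) does.

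## Appendix A: Bounds on the vertices

### A.1 Pairings

Let $D$ be a bounded disc with analytic boundary. Boundary values identify $A_h(D)$ and $A_h(D^*)$ with closed subspaces of the Sobolev space $H^{1/2-h}(\partial D)$. The operations $\partial^{-1}$ and $\partial^{-3}$ map $A_1(D)$ and $A_2(D)$ into $H^{1/2}$ and $H^{3/2}$, modulo constants and quadratic polynomials respectively. The one-form pairing and $K_{1,1}$ are therefore bounded.

The Cauchy integral splits each Sobolev space boundedly into interior and exterior parts, and contour integration puts opposite parts in duality. In particular, the dual of the interior part of $H^{3/2}$, modulo $1,z,z^2$, is the space of exterior functions in $H^{-3/2}$ that are $O(z^{-4})$. This is $A_2(D^*)$, which proves fact 1.

### A.2 The Grunsky kernel

Let $U$ be a Jordan domain with analytic boundary. By Möbius covariance we may take it to be bounded. Expand $B_\phi=\sum_{m\ge1}B^{(m)}(\phi^{\otimes m})$, with $B^{(m)}$ symmetric. We show that

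$$\big\|B^{(m)}:A_2(U)^{\otimes m}\to A_1(U)^{\otimes2}\big\|\le C^m . \tag{A.1}$$

We have $B_\phi=\psi_\phi^{-2}-\psi_0^{-2}$, where

$$\psi_\phi(z,w)=\frac{f(z)-f(w)}{\sqrt{f'(z)f'(w)}}.$$

As a function of $z$, this solves $\partial_z^2\psi+\frac12\phi\psi=0$ with $\psi=0$ and $\partial_z\psi=1$ at $z=w$.

Join $w$ to $z$ by the hyperbolic geodesic of $U$. Let $d$ be its length, and use its arclength $\sigma$ as a coordinate, treating $\psi$ as a differential of weight $-\frac12$ in each variable. The Riemann map of $U$ is bi-Lipschitz up to the boundary. Hence $|\psi_0(\sigma)|$ is comparable to $\sinh(\sigma/2)$, uniformly in the geodesic.

Write $\psi_\phi=\psi_0e^\theta$ and $v=d\theta/d\sigma$. The differential equation becomes

$$v(\sigma)=-\int_0^\sigma\frac{\psi_0(\sigma')^2}{\psi_0(\sigma)^2}\Big(\tfrac12\phi(\sigma')+v(\sigma')^2\Big)d\sigma'. \tag{A.2}$$

The integral of the modulus of the kernel is at most $C\min(\sigma,1)$.

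Let $\mathcal N$ be the set of points within distance $1$ of the geodesic segment. Let $\mathcal H_{\mathcal N}$ be the space of holomorphic quadratic differentials on $\mathcal N$ that are square integrable in the metric of $U$. By the mean value inequality, each evaluation $\phi\mapsto\phi(\sigma)$ has norm at most $C$ on this space.

Consider power series $F=\sum F_m(\phi^{\otimes m})$, with $F_m$ a symmetric functional on $\mathcal H_{\mathcal N}^{\otimes m}$. With the norm $\|F\|=\sum\tau^m\|F_m\|$ they form a Banach algebra. For small $\tau$, independent of the geodesic, (A.2) is a contraction on a small ball of functions with values in this algebra. It gives

$$\|v(\sigma)\|\le C\tau\min(\sigma,1),\qquad\|\theta(d)\|\le C\tau\min(d^2,d).$$

Choose $\tau$ so that $2C\tau\le\frac14$. Since $B_\phi=\psi_0^{-2}(e^{-2\theta}-1)$,

$$\|B(z,w)\|\le C\,\frac{\min(d^2,d)\,e^{d/4}}{\sinh^2(d/2)}\le C'e^{-2d/3}.$$

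For $\Phi\in A_2(U)^{\otimes m}$ it follows, in hyperbolic norms, that

$$|B^{(m)}\Phi(z,w)|^2\le C\tau^{-2m}e^{-4d/3}\int_{\mathcal N\times U^{m-1}}|\Phi|^2 .$$

If the first argument $u$ of $\Phi$ lies in $\mathcal N$, then $d(z,u)+d(u,w)\le d+2$. Integrating over $z$ and $w$ at fixed $u$ therefore costs at most a constant times

$$\Big(\int_0^\infty e^{-4r/3}\sinh r\,dr\Big)^2<\infty .$$

This proves (A.1).

### A.3 The vertices

A term of bidegree $(m,n)$ in $\operatorname{tr}(B_\phi B_{\tilde\phi})^r$ is obtained in three steps. Apply $B^{(m_1)}\otimes\cdots\otimes B^{(m_r)}$ and $B^{(n_1)}\otimes\cdots\otimes B^{(n_r)}$. Permute the tensor factors. Then apply the $2r$th tensor power of the one-form pairing.

Each step is bounded on Hilbert tensor products, with total norm at most $C^{m+n}$. There are at most $2^{m+n}$ choices of the $m_i$ and $n_i$. Passing to derivatives supplies the factor $m!\,n!$, and fact 2 follows.

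Likewise, each trace in (3.3) is bounded by $C^r\prod_j\|B_{\phi_{a_j}}\|$. By (A.1), $W$ is holomorphic and bounded on a ball in $\bigoplus_a\mathcal H_a$. Cauchy's estimate and polarization give fact 3. The argument applies to any discs with disjoint closures, including the enlarged ones.

## Appendix B: The residue at $c_{2,2k+1}$

Put $h=2k$, $\nu=2k+1$ and $\epsilon=c-c_k$. Hold the coefficients of $\chi$ in the monomial basis fixed as $c$ varies. It remains quasi-primary, because the action of $L_1$ involves no central term. By section 2.2,

$$G(\chi,\chi)=N'\epsilon+O(\epsilon^2),\qquad N'\ne0 .$$

Let $o(\Delta)$ be the eigenvalue at $c=c_k$ of the zero mode $\chi_0$ on a primary of weight $\Delta$. At this central charge $\chi$ is itself primary, so $\chi_0\chi=o(h)\chi+O(\epsilon)$. The pairing of $\chi$ with any vector is $O(\epsilon)$. Hence $C_{\chi\chi\chi}=o(h)N'\epsilon+O(\epsilon^2)$, and

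$$\rho_k=\frac{o(h)^2}{N'}. \tag{B.1}$$

We extract this ratio from a degenerate four-point block. Write

$$c=13+6b^2+6b^{-2},\qquad\Delta_*=-\tfrac12-\tfrac34b^2,\qquad\Delta=\frac{\lambda(2+2b^2-\lambda)}{4b^2}.$$

The vacuum block of two primaries of weight $\Delta_*$ and two of weight $\Delta$ satisfies the second-order equation of [22]. Normalized to start at $1$, it equals

$$(1-x)^{\lambda/2}\,{}_2F_1(1+b^2,\lambda;2+2b^2;x). \tag{B.2}$$

The point $c_k$ corresponds to $b^2=-\nu/2$, where $dc/db^2=6(1-4/\nu^2)$. The first coefficient of (B.2) with a pole there is that of $x^h$. The pole comes from the last factor of $(2+2b^2)_h$. In the sum over states, its residue in $c$ is $o(\Delta)o(\Delta_*)/N'$. Equating the two residues gives

$$\frac{o(\Delta)\,o(\Delta_*)}{N'}=-3\Big(1-\frac4{\nu^2}\Big)\frac{(\frac12-k)_{2k}}{(2k)!\,(2k-1)!}\,(\lambda)_{2k},\qquad2\nu\Delta=\lambda(\lambda+\nu-2). \tag{B.3}$$

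The weight $\Delta=h$ corresponds to $\lambda=\nu$, and $\Delta=\Delta_*$ to $\lambda=\nu/2$. Square (B.3) at the first value and divide by (B.3) at the second. The left side becomes $o(h)^2/N'$. Using $(\frac12-k)_{2k}=(-1)^k(\frac12)_k^2$ on the right, we obtain (5.3).
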